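\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\sg}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}

\begin{document}

\title[Embedding theorem for semialgebraic kernels]{The $n$ linear embedding theorem\\ for semialgebraic kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sg_i$ be arbitrary $\sg$-finite positive Borel measures on $\R^{d_i}$, $i=1,\ldots,n$, and let $k$ be an arbitrary nonnegative semialgebraic kernel. We prove that the inequality
$$
\int k(x_1,\ldots,x_n)\prod_{i=1}^n|f_i(x_i)|\,d\sg_i(x_i)
\le C\prod_{i=1}^n\|f_i\|_{L^{p_i}(d\sg_i)}
$$
is equivalent to a Muckenhoupt type condition on a finite dimensional family of test functions, provided that $\sum_{i\ne j}d_i/p_i'<1/p_j$ for some $j$. For negative powers of a polynomial the condition is completely explicit. For two weight $L^p\to L^q$ inequalities on $\R^d$ the range is $q>dp$ or $p'>dq'$, and we show that in every dimension the characterization fails for all other exponents.
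\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
This paper is concerned with the $n$ linear embedding theorem for kernels that have no dyadic model. We begin with some notation. Let $n\ge2$, let $X_i=\R^{d_i}$ with $d_i\ge1$, and let $X=X_1\times\cdots\times X_n$. Each $X_i$ carries a $\sg$-finite positive Borel measure $\sg_i$, and $\sg$ is their product. We always assume $1<p_i<\infty$, write $p'=p/(p-1)$, and agree that $0\cdot\infty=0$. Given a kernel $k:X\to[0,\infty]$, the problem is to decide when
\begin{equation}\label{1.1}
\int_Xk(x)\prod_{i=1}^n|f_i(x_i)|\,d\sg(x)
\le C\prod_{i=1}^n\|f_i\|_{L^{p_i}(d\sg_i)}.
\end{equation}

For kernels built from the family $\cD$ of dyadic cubes, Tanaka extended the checking conditions of Sawyer \cite{Sa} as follows.

\begin{proposition}[{\cite[Theorem 1.3]{Ta}}]\label{prp1.1}
Let $d_1=\cdots=d_n$, let $\sum_i1/p_i\ge1$, and let $k(x)=\sum_{Q\in\cD}K(Q)\prod_i1_Q(x_i)$ with $K\ge0$. Then \eqref{1.1} holds if and only if, uniformly in $j$ and $Q_0\in\cD$, it holds with $f_j=1_{Q_0}$ and with the sum restricted to $Q\subset Q_0$.
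\end{proposition}

The remaining exponents are treated in \cite{Ta} by Wolff potentials; see also \cite{HaHyLi}. These proofs depend on the fact that two dyadic cubes are nested or disjoint. Already for dyadic rectangles, the theorem of Tanaka and Yabuta \cite{TaYa} assumes reverse doubling, and the recent Carleson embedding of Paparizos and Psaromiligkos \cite{PaPs} assumes that one weight is of (generalized) product type.

For the Riesz kernel there is a more explicit answer. It is due to Sawyer and Wheeden, who used an idea of Gabidzashvili and Kokilashvili.

\begin{proposition}[\cite{SaWh}]\label{prp1.2}
Let $n=2$, $d_1=d_2=d$, $0<\la<d$ and $1/p_1+1/p_2>1$, and let $\sg_1,\sg_2$ be weights. Then \eqref{1.1} holds for $k=|x_1-x_2|^{-\la}$ if and only if
$$
\sup_{z\in\R^d,\ \ell>0}\ \ell^{\la}\prod_{i=1}^2\big\|(\ell+|\cdot-z|)^{-\la}\big\|_{L^{p_i'}(d\sg_i)}<\infty.
$$
\end{proposition}

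This condition says that \eqref{1.1} holds for certain \emph{rank one} kernels
$$
(u_1\otimes\cdots\otimes u_n)(x):=u_1(x_1)\cdots u_n(x_n)
$$
lying below $k$. We ask for which kernels and exponents such minorants are the only obstruction. A typical case outside the dyadic theory is a kernel that is singular along a family of hypersurfaces, such as hyperplanes, spheres or light cones. We shall show that, in a range of exponents determined by the dimensions alone, the answer is affirmative for \emph{every} semialgebraic kernel.

A set is \emph{semialgebraic of complexity at most $N$} if it is a Boolean combination of sets $\{F_s>0\}$ and $\{F_s=0\}$, where $F_1,\ldots,F_N$ are real polynomials of degree at most $N$. We use the same words for a function $k$ when they apply to its graph $\{(x,\tau):\tau\in\R,\ \tau=k(x)\}$. The functions of a given complexity depend on finitely many real parameters. Our condition on the exponents is
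\begin{equation}\label{1.2}
\sum_{i\ne j}\frac{d_i}{p_i'}<\frac1{p_j}\quad\text{for some }j\in\{1,\ldots,n\}.
\end{equation}

\begin{theorem}\label{thm1.3}
Assume \eqref{1.2}. Let $k:X\to[0,\infty]$ be semialgebraic of complexity at most $N$, and let $\la>0$. There is an $M$, depending only on $N$, the $d_i$ and the $p_i$, for which {\rm(a)} and {\rm(b)} below are equivalent.
\begin{itemize}
\item[{\rm(a)}] For all $f_i\in L^{p_i}(d\sg_i)$,
$$
\int_Xk(x)^{\la}\prod_{i=1}^n|f_i(x_i)|\,d\sg(x)\le c_1\prod_{i=1}^n\|f_i\|_{L^{p_i}(d\sg_i)}.
$$
\item[{\rm(b)}] For all semialgebraic $u_i:X_i\to[0,\infty)$ of complexity at most $M$ such that $u_1\otimes\cdots\otimes u_n\le k$,
$$
\prod_{i=1}^n\|u_i^{\la}\|_{L^{p_i'}(d\sg_i)}\le c_2.
$$
\end{itemize}
The best constants satisfy $c_2\le c_1\le Cc_2$, where $C$ depends only on $N$, $\la$, the $d_i$ and the $p_i$.
\end{theorem}

For instance, if $k=1_E$, then (b) asks that $\prod_i\sg_i(\Delta_i)^{1/p_i'}$ be bounded over the semialgebraic product sets $\Delta_1\times\cdots\times\Delta_n\subset E$ of bounded complexity.

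For negative powers of polynomials the test functions can be listed. Every real polynomial on $X$ can be written as
\begin{equation}\label{1.3}
P(x)=L(\Phi_1(x_1),\ldots,\Phi_n(x_n)),
\end{equation}
with polynomial maps $\Phi_i:X_i\to\R^{m_i}$ and a multilinear form $L$. Fix any such representation, and put $0^{-\la}=\infty$.

\begin{theorem}\label{thm1.4}
Assume \eqref{1.2} and let $\la>0$. Then {\rm(a)} and {\rm(b)} below are equivalent.
\begin{itemize}
\item[{\rm(a)}] For all $f_i\in L^{p_i}(d\sg_i)$,
$$
\int_X|P(x)|^{-\la}\prod_{i=1}^n|f_i(x_i)|\,d\sg(x)\le c_1\prod_{i=1}^n\|f_i\|_{L^{p_i}(d\sg_i)}.
$$
\item[{\rm(b)}] For all $A_i\in GL(m_i,\R)$ such that $|L(v_1,\ldots,v_n)|\le\prod_i|A_iv_i|$ for all $v_i\in\R^{m_i}$,
$$
\prod_{i=1}^n\big\||A_i\Phi_i|^{-\la}\big\|_{L^{p_i'}(d\sg_i)}\le c_2.
$$
\end{itemize}
The best constants satisfy $c_2\le c_1\le Cc_2$, where $C$ depends only on $\deg P$, $\la$, the $m_i$, the $d_i$ and the $p_i$.
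\end{theorem}

When $n=2$ and $P(x,y)=\Phi(x)\cdot\Psi(y)$ with $\Phi,\Psi$ taking values in $\R^m$, condition (b) becomes
\begin{equation}\label{1.4}
\sup_{A\in GL(m,\R)}\big\||A\Phi|^{-\la}\big\|_{L^{p_1'}(d\sg_1)}\big\||(A^{T})^{-1}\Psi|^{-\la}\big\|_{L^{p_2'}(d\sg_2)}<\infty.
\end{equation}
The choice $\Phi=(1,x)$, $\Psi=(1,y)$ gives the fractional Radon transforms with kernel $|1+x\cdot y|^{-\la}$. The choice $\Phi=(1,x,|x|^2)$, $\Psi=(|y|^2-1,-2y,1)$ gives the kernels $\big||x-y|^2-1\big|^{-\la}$, and the light cone potentials are obtained in the same way. We know of no earlier characterization for these operators with two arbitrary measures in dimension $d\ge2$.

For an operator from $L^p(\R^d,d\sg_1)$ to $L^q(\R^d,d\sg_2)$, we have $p_1=p$ and $p_2=q'$, and \eqref{1.2} reads
$$
q>dp\quad\text{or}\quad p'>dq'.
$$
On the line this is the whole range $p<q$. In general, it omits from that range exactly the closed triangle with vertices $(0,0)$, $(1,1)$ and $(\frac d{d+1},\frac1{d+1})$ in the $(\frac1p,\frac1q)$ plane, which is the $L^p$ improving region of the spherical means. The next theorem shows that no point of this triangle can be added.

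\begin{theorem}\label{thm1.5}
Suppose that $p_n=\max_ip_i$ and $d_n-1\ge\sum_{i<n}(d_i-1)$, and that \eqref{1.2} fails. Let $\sg_i$ be Lebesgue measure on $[-1,1]^{d_i}$. Then there is a polynomial $P$ such that \eqref{1.1} fails for $k=1/|P|$, although $\prod_i\|u_i\|_{L^{p_i'}(d\sg_i)}\le C$ for all Borel $u_i:X_i\to[0,\infty)$ with $u_1\otimes\cdots\otimes u_n\le k$.

In particular, \eqref{1.2} is necessary for Theorems \ref{thm1.3} and \ref{thm1.4} when $n=2$ and $d_1=d_2$, and when $n$ is arbitrary and $d_1=\cdots=d_n=1$.
\end{theorem}

We do not know whether \eqref{1.2} is optimal in the cases not covered by this theorem. Individual kernels can of course have a larger range, as Proposition \ref{prp1.2} shows. In Section \ref{sec5} we account for this by treating kernels assembled from lower dimensional ones. There we also obtain a two weight theorem for maximal operators over arbitrary families of semialgebraic sets, a Christ--Kiselev theorem for such families, and an extension to complex kernels.

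Let us describe the related work and the sources of the method. For Lebesgue measure and $d_i=1$, sublevel set operators of polynomials were estimated in \cite{CaChWr,PhStSt}. Gressman related determinant functionals to conditions on ellipsoids \cite{Gr1}, and found testing conditions for Radon--Brascamp--Lieb inequalities with a weight on an algebraic incidence relation \cite{Gr2}. Our proof divides the space according to the mass of $|f_i|^{p_i}d\sg_i$, an idea of Christ and Kiselev \cite{ChKi}. In place of their bisection we use the polynomial partitions of Guth and Katz \cite{GuKa}, with bounded degree and an induction on dimension as in \cite{SoTa,FPSSZ}. Economical coverings of finite semialgebraic graphs by complete bipartite graphs appear in \cite{Do}, and homogeneous product sets of bounded complexity for measures appear in \cite{ChSt}. Proposition \ref{prp3.2} is a weighted, scale invariant relative of those results. The passage from sets to kernels in Proposition \ref{prp3.3} uses an elementary form of the preparation theorems of real algebraic geometry (cf.\ \cite{DrSp}).

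Throughout, $C$ stands for a constant that is independent of the measures and the functions, and its value may vary.

\section{Proof of the necessity}\label{sec2}
Suppose that \eqref{1.1} holds with constant $c_1$ for some kernel, and let $w_i:X_i\to[0,\infty]$ be Borel functions whose tensor product lies below that kernel. Then
$$
\prod_{i=1}^n\int w_i|f_i|\,d\sg_i\le c_1\prod_{i=1}^n\|f_i\|_{L^{p_i}(d\sg_i)}.
$$
The converse of H\"older's inequality gives $\prod_i\|w_i\|_{L^{p_i'}(d\sg_i)}\le c_1$. Taking $w_i=u_i^{\la}$ proves that (a) implies (b) in Theorem \ref{thm1.3}, and taking $w_i=|A_i\Phi_i|^{-\la}$ does the same in Theorem \ref{thm1.4}.

We also record that the test functions of Theorem \ref{thm1.4} control all rank one minorants. Condition \eqref{1.2} is not needed for this.

\begin{lemma}\label{lem2.1}
Assume {\rm(b)} of Theorem \ref{thm1.4}. If $u_i:X_i\to[0,\infty)$ are Borel and $u_1\otimes\cdots\otimes u_n\le1/|P|$, then
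$$
\prod_{i=1}^n\|u_i^{\la}\|_{L^{p_i'}(d\sg_i)}\le(2\sqrt{m_1\cdots m_n})^{\la}c_2.
$$
\end{lemma}

\begin{proof}
By monotone convergence we may assume that each $u_i$ is bounded and has bounded support. The closed convex hull $\Gamma_i$ of the vectors $\pm u_i(x_i)\Phi_i(x_i)$ is then compact, and $|L|\le1$ on $\prod_i\Gamma_i$ by multilinearity. Add a small ball to each $\Gamma_i$. We obtain symmetric convex bodies $\Gamma_i'\supset\Gamma_i$ with $|L|\le2$ on $\prod_i\Gamma_i'$. John's ellipsoid theorem provides invertible matrices $A_i$ such that
$$
\{|A_iv|\le1\}\subset\Gamma_i'\subset\{|A_iv|\le\sqrt{m_i}\}.
$$
Hence $|L(v_1,\ldots,v_n)|\le2\prod_i|A_iv_i|$ and $u_i\le\sqrt{m_i}\,|A_i\Phi_i|^{-1}$. Now apply (b) to $2A_1,A_2,\ldots,A_n$.
\end{proof}

\section{Proof of the sufficiency}\label{sec3}
We relabel the variables so that \eqref{1.2} holds with $j=n$, and we put
$$
a_i:=\frac1{p_i},\qquad D:=\sum_{i<n}d_i,\qquad
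\gamma:=a_n-\sum_{i<n}d_i(1-a_i)>0.
$$
For the sake of an induction we allow $d_i=0$ when $i<n$. A quantity is called \emph{bounded} if it is majorized in terms of $N$, the dimensions and the exponents only.

We use three standard facts. For (F1) and (F2) see \cite[Chapters 5, 11 and 14]{BaPoRo}. For (F3) see \cite[Theorem A.2]{SoTa} or \cite{BaBa}.
\begin{itemize}
\item[(F1)] A set or function defined by a first order formula of bounded length from semialgebraic sets of bounded complexity is semialgebraic of bounded complexity.
\item[(F2)] A semialgebraic set of bounded complexity is a disjoint union of boundedly many connected semialgebraic cells of bounded complexity. In particular, its connected components have bounded complexity. If the set has empty interior, then each cell is mapped injectively by a projection that omits one coordinate.
\item[(F3)] Let $G\ne0$ be a polynomial on $\R^D$, $D\ge1$, of degree at most $\rho$, where $\rho\ge1$. Then $\{G\ne0\}$ has at most $C_D\rho^D$ components, and the zero set of a nonzero polynomial of degree at most $N$ meets at most $C_{D,N}\rho^{D-1}$ of them.
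\end{itemize}
We also need the Guth--Katz partition \cite{GuKa} for general measures.

\begin{lemma}\label{lem3.1}
Let $\mu$ be a finite Borel measure on $\R^d$ and let $r\ge1$. There is a polynomial $G\ne0$ of degree at most $r$ such that every component of $\{G\ne0\}$ has measure at most $C_dr^{-d}\mu(\R^d)$.
\end{lemma}

\begin{proof}
For $d=0$ take $G=1$. Let $d\ge1$. By the Stone--Tukey theorem, any $J$ finite absolutely continuous measures are simultaneously bisected by a nonzero polynomial of degree at most $CJ^{1/d}$. Given $J$ arbitrary finite measures, we mollify them, normalize the bisecting polynomials, and take a convergent subsequence, with limit $H\ne0$. Every compact subset of $\{H>0\}$ has a neighborhood on which the approximating polynomials are eventually positive. So $\{H>0\}$ carries at most half of each measure, and the same is true of $\{H<0\}$.

Apply this to $\mu$, then to its restrictions to the two sign sets, then to the four resulting restrictions, and so on. After $s$ steps the product of the polynomials has degree at most $C2^{s/d}$, and each component of its nonzero set has measure at most $2^{-s}\mu(\R^d)$. Take the largest $s$ with $C2^{s/d}\le r$, or take $G=1$ if there is none.
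\end{proof}

Let $\mu_i$ be finite Borel measures on $X_i$, with product $\mu$. A \emph{box} is a product $B=B_1\times\cdots\times B_n$ of Borel sets $B_i\subset X_i$. We write
$$
[B]:=\prod_{i=1}^n\mu_i(B_i)^{a_i}.
$$
An \emph{$M$-splitting} of $B$ is a countable family of disjoint nonempty boxes $B^\nu\subset B$ such that
\begin{equation}\label{3.1}
\mu\Big(B\setminus\bigcup_\nu B^\nu\Big)=0,\qquad\sum_\nu[B^\nu]\le M[B],
\end{equation}
together with boxes $\Delta^\nu\supset B^\nu$, called \emph{hulls}, whose sides are semialgebraic of complexity at most $M$. If $[B]=0$, the empty family is a splitting.

Splittings can be refined. If each $B^\nu$ has an $M'$-splitting, we collect all the new boxes and intersect each new hull with the old one. The result is an $M''$-splitting of $B$, where $M''$ depends only on $M$ and $M'$.

\begin{proposition}\label{prp3.2}
Let $E\subset X$ be semialgebraic of complexity at most $N$. There is a bounded $M$ such that, for all finite measures $\mu_i$, every box has an $M$-splitting each of whose hulls lies in $E$ or in $X\setminus E$.
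\end{proposition}

\begin{proof}
We use induction on $D$, proving the assertion for all $N$ at once. If $D=0$, then $E$ and its complement are boxes, and there is nothing to prove. Let $D\ge1$ and let $B$ be a box with $[B]>0$.

Let $r\ge1$ be a number to be fixed below. For $i<n$, apply Lemma \ref{lem3.1} to $\mu_i|_{B_i}$. This gives a polynomial $G_i$, with zero set $Z_i$. The components $O$ of the set $\{G_1(x_1)\cdots G_{n-1}(x_{n-1})\ne0\}\subset\R^D$ are the products $O_1\times\cdots\times O_{n-1}$ of components of the sets $X_i\setminus Z_i$. There are at most $Cr^D$ of them, and
\begin{equation}\label{3.2}
\mu_i(B_i\cap O_i)\le Cr^{-d_i}\mu_i(B_i),\qquad i<n.
\end{equation}
For $y\in X_n$, let $E_y\subset\R^D$ be the section of $E$. Define
$$
Y_O^+:=\{y:O\subset E_y\},\quad
Y_O^-:=\{y:O\cap E_y=\emptyset\},\quad
Y_O^0:=X_n\setminus(Y_O^+\cup Y_O^-).
$$
These sets are semialgebraic by (F1) and (F2). We divide $B$ into three kinds of boxes.

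\smallskip
\emph{Crossed boxes.} These are the boxes $B_O:=B\cap(O\times Y_O^0)$. Let $F_1,\ldots,F_N$ be the polynomials defining $E$. If $y\in Y_O^0$, then, since $O$ is connected, one of the polynomials $F_s(\cdot,y)$ is not identically zero and has a zero in $O$. By (F3), each $y$ therefore belongs to at most $Cr^{D-1}$ of the sets $Y_O^0$. Thus
$$
\sum_O\mu_n(B_n\cap Y_O^0)\le Cr^{D-1}\mu_n(B_n).
$$
Together with \eqref{3.2} and H\"older's inequality, this gives
\begin{align*}
\sum_O[B_O]&\le Cr^{-\sum_{i<n}d_ia_i}(r^D)^{1-a_n}(r^{D-1})^{a_n}[B]=Cr^{-\gamma}[B],\\
\sum_O\mu(B_O)&\le Cr^{-1}\mu(B).
\end{align*}
Here $C$ is bounded and independent of $r$. We now fix a bounded $r$ so large that
\begin{equation}\label{3.3}
\sum_O[B_O]\le\frac12[B],\qquad\sum_O\mu(B_O)\le\frac12\mu(B).
\end{equation}

\emph{Uncrossed boxes.} These are the boxes $B\cap(O\times Y_O^\pm)$. Their number is bounded. The hulls $O\times Y_O^\pm$ have bounded complexity and lie in $E$ or in its complement.

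\smallskip
\emph{Wall boxes.} The rest of $B$ is the disjoint union of boundedly many boxes
$$
B'=B\cap\{x_i\in W\}\cap\{x_l\notin Z_l\text{ for all }l<i\},
$$
where $i<n$ and $W$ is one of the cells of $Z_i$ given by (F2). Let $\Pi$ be the projection of $X$ that omits one coordinate of $x_i$ and is injective on $\{x_i\in W\}$. The set $E':=\Pi(E\cap\{x_i\in W\})$ has bounded complexity. If $x_i\in W$, then $x\in E$ if and only if $\Pi x\in E'$.

Replacing $d_i$ by $d_i-1$ decreases $D$ and increases $\gamma$. So the induction hypothesis applies to $E'$ and to the images of the measures $\mu_l|_{B_l'}$. We take the inverse images under $\Pi$ of the resulting boxes and hulls, and intersect them with $B'$ and with $\{x_i\in W\}$, respectively. This is a splitting of $B'$ of the required kind, with a bounded constant.

\smallskip
We have shown that, apart from a null set and the crossed boxes, $B$ is a disjoint union of boxes that have suitable hulls of bounded complexity. The sum of $[\,\cdot\,]$ over these boxes is at most $M_0[B]$, with $M_0$ bounded. Repeat the construction in each crossed box of positive measure, with the same $r$, and continue indefinitely. By \eqref{3.3}, the sum of $[\,\cdot\,]$ over all the boxes obtained is at most $2M_0[B]$, and the part of $B$ that is never reached is null. Each box keeps only the hull from the step at which it was produced, so the complexity of the hulls does not accumulate.
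\end{proof}

We now pass from sets to kernels. Say that $k:X\to[0,\infty)$ is \emph{$M$-flat} on a box $\Delta$ if there are semialgebraic $u_i:X_i\to[0,\infty)$ of complexity at most $M$ such that
\begin{equation}\label{3.4}
u_1\otimes\cdots\otimes u_n\le k\le M\,u_1\otimes\cdots\otimes u_n\quad\text{on }\Delta.
\end{equation}
Say that $k$ is \emph{decomposable} if there is a bounded $M$ such that, for all finite measures $\mu_i$, every box has an $M$-splitting with $k$ being $M$-flat on each hull.

\begin{proposition}\label{prp3.3}
Every semialgebraic $k:X\to[0,\infty)$ of complexity at most $N$ is decomposable.
\end{proposition}

\begin{proof}
All the functions and sets in this proof are semialgebraic of bounded complexity, by (F1). The notation $\approx$ means comparability with bounded constants. We have the following rules.
\begin{itemize}
\item[(R1)] A nonnegative function of a single variable $x_i$ is decomposable.
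\item[(R2)] If $k_1,k_2$ are decomposable and $l$ is a bounded positive integer, then $k_1k_2$, $k_1^{1/l}$ and $k_1^{-1}1_{\{k_1>0\}}$ are decomposable.
\item[(R3)] If $X$ is covered by boundedly many sets, on each of which $k$ is comparable to some decomposable function, then $k$ is decomposable.
\item[(R4)] If $k_1,k_2$ are decomposable, then so is $k_1+k_2$.
\end{itemize}
Rule (R1) is trivial. For (R2), take a common refinement and perform the same operations on the functions $u_i$. For (R3), apply Proposition \ref{prp3.2} to the covering sets one after another. Each resulting hull lies in one of these sets, and we refine once more using the corresponding function. Rule (R4) is (R3) for the sets $\{k_1\ge k_2\}$ and $\{k_1<k_2\}$.

Let $t_1,\ldots,t_D$ be the coordinates of $(x_1,\ldots,x_{n-1})$ in their natural order. A function has \emph{level} $m$ if it depends only on $t_1,\ldots,t_m$ and $x_n$. We prove the proposition for all $N$ by induction on the level. Level $0$ is (R1). Suppose that the assertion holds at level $m-1$.

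\smallskip
\emph{Step 1: $k=|t_m-\alpha|$, where $\alpha$ is real valued and has level $m-1$.}
By Proposition \ref{prp3.2} there is a splitting each of whose hulls lies in $\{t_m\ge\alpha\}$ or in $\{t_m<\alpha\}$. Consider a hull $\Delta$ of the first kind. The other kind is treated in the same way, with a supremum in place of the infimum below.

Let $x_i=(s,t_m,s')$ be the variable that contains $t_m$, and define
$$
g(s):=\inf\{t:(s,t,s')\in\Delta_i\text{ for some }s'\},
$$
with $g(s):=0$ when this set is empty. Since $\Delta$ is a nonempty box and $\alpha$ does not depend on $(t_m,s')$, the function $g$ is finite and $\alpha\le g(s)\le t_m$ on $\Delta$. Therefore
$$
|t_m-\alpha|=|t_m-g(s)|+|g(s)-\alpha|\quad\text{on }\Delta.
$$
The first term depends only on $x_i$, and the second has level $m-1$. Their complexities are bounded because that of $\Delta$ is. By (R1), the induction hypothesis and (R4), their sum is decomposable, uniformly in $\Delta$. Refining the splitting accordingly completes this step.

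\smallskip
\emph{Step 2: $k=|P|$, where $P$ is a polynomial of level $m$.}
Regard $P$ as a polynomial in $t_m$. On the set where it has degree exactly $l\ge0$, let $c$ be its leading coefficient, and list its complex roots $\alpha_j+\sqrt{-1}\,\beta_j$, with multiplicity, in lexicographic order. Extended by zero, $c$, $\alpha_j$ and $\beta_j$ are semialgebraic functions of level $m-1$. On that set,
$$
|P|\approx|c|\prod_{j=1}^l\big(|t_m-\alpha_j|+|\beta_j|\big).
$$
The right side is decomposable by Step 1, the induction hypothesis, (R2) and (R4). Outside these sets $P=0$. Hence (R3) applies.

\smallskip
\emph{Step 3: $k$ is any function of level $m$.}
The graph of $k$ is defined by polynomials $F=\sum_{j=0}^NP_j\tau^j$, where we may take the $P_j$ to have level $m$. Fix $x$ with $k(x)>0$. The graph contains no vertical segment. So one of these polynomials vanishes at $\tau=k(x)$ without vanishing identically in $\tau$.

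Let $|P_j|k^j$ be the largest of its terms at $x$. This term is positive, and since the terms add up to zero, there is an $l\ne j$ with
\begin{equation}\label{3.5}
0<\frac1N|P_j|k^j\le|P_l|k^l\le|P_j|k^j.
\end{equation}
Thus $X$ is covered by $\{k=0\}$ and by the boundedly many sets on which $k>0$ and \eqref{3.5} holds. On each of the latter, $k\approx|P_j/P_l|^{1/(l-j)}$. Step 2, (R2) and (R3) finish the proof.
\end{proof}

\noindent{\bf Proof of (a) of Theorem \ref{thm1.3}.}
The complexity of $\min(k,t)$ is bounded independently of $t>0$, and every minorant of $\min(k,t)$ is a minorant of $k$. By monotone convergence we may therefore assume that $k$ is finite.

Given $f_i\in L^{p_i}(d\sg_i)$, put $d\mu_i:=|f_i|^{p_i}d\sg_i$. Proposition \ref{prp3.3} gives an $M_1$-splitting $(B^\nu,\Delta^\nu)$ of $X$ and functions $u_i^\nu$ that satisfy \eqref{3.4} on $\Delta^\nu$ with a bounded constant $M_1$. The functions $w_i^\nu:=u_i^\nu1_{\Delta_i^\nu}$ have complexity at most some bounded $M$, which is the number $M$ of the theorem. Their tensor product lies below $k$ on all of $X$. By H\"older's inequality and (b),
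$$
\int_{B^\nu}k^{\la}\prod_{i=1}^n|f_i|\,d\sg
\le M_1^{\la}\prod_{i=1}^n\int_{B_i^\nu}(w_i^\nu)^{\la}|f_i|\,d\sg_i
\le M_1^{\la}c_2[B^\nu].
$$
The measures $\mu$ and $\prod_i|f_i|\,d\sg$ have the same null sets. Summing over $\nu$ and using \eqref{3.1}, we arrive at
$$
\int_Xk^{\la}\prod_{i=1}^n|f_i|\,d\sg\le M_1^{\la+1}c_2[X]
=M_1^{\la+1}c_2\prod_{i=1}^n\|f_i\|_{L^{p_i}(d\sg_i)}.
$$
This is (a). \qed

\medskip
\noindent{\bf Proof of (a) of Theorem \ref{thm1.4}.}
By Lemma \ref{lem2.1}, the kernel $k=1/|P|$ satisfies (b) of Theorem \ref{thm1.3}. Its complexity is bounded in terms of $\deg P$, so that theorem gives the result. \qed

\section{Proof of the sharpness}\label{sec4}
We now prove Theorem \ref{thm1.5}. For $i<n$ write $x_i=(t_i,x_i')\in\R\times\R^{d_i-1}$. By the assumption on $d_n$, we can single out disjoint groups of coordinates $y_0\in\R$ and $y_i\in\R^{d_i-1}$, $1\le i<n$, of $x_n$. Define
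$$
P(x):=y_0+\sum_{i<n}(t_i+x_i'\cdot y_i).
$$
Since $P(0)=0$ and $\partial P/\partial y_0=1$, we have $\int|P|^{-1}d\sg=\infty$. So \eqref{1.1} fails for $f_1=\cdots=f_n=1$.

The polynomial $P$ has the form \eqref{1.3} with $\Phi_i(x_i)=(1,x_i)$, and the functions $|A_i\Phi_i|$ are positive and convex. Put $b_i:=1/p_i'$ and $I_i:=[-1,1]^{d_i}$. By Lemma \ref{lem2.1}, it suffices to prove that
\begin{equation}\label{4.1}
\prod_{i=1}^n\|1/U_i\|_{L^{1/b_i}(I_i)}\le C
\end{equation}
whenever the $U_i$ are positive convex functions on $X_i$ with $|P|\le U_1\otimes\cdots\otimes U_n$.

We have $b_i\le b_n$ and $b_n+\sum_{i<n}d_ib_i\ge1$. The cubes have finite measure, so multiplying all the $b_i$ by a common factor less than one only makes \eqref{4.1} stronger. Thus we may assume
\begin{equation}\label{4.2}
b_n+\sum_{i<n}d_ib_i=1.
\end{equation}
Let $h_i:=\min_{I_i}U_i$. For $s\in\{2,4,8,\ldots\}$, consider the convex sets
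$$
B_i(s):=\{x_i\in I_i:U_i(x_i)\le sh_i\},\qquad B_i:=B_i(2).
$$
Writing $|\cdot|$ for Lebesgue measure, we have
\begin{equation}\label{4.3}
\|1/U_i\|_{L^{1/b_i}(I_i)}\le\frac2{h_i}\sum_s\frac{|B_i(s)|^{b_i}}s.
\end{equation}
By convexity, the homothety of ratio $1/s$ about a minimum point of $U_i$ maps $B_i(s)$ into $B_i$. Hence $|B_i(s)|\le s^{d_i}|B_i|$. For $i<n$ we have $d_ib_i<1$, and therefore
\begin{equation}\label{4.4}
\|1/U_i\|_{L^{1/b_i}(I_i)}\le Ch_i^{-1}|B_i|^{b_i},\qquad i<n.
\end{equation}

Put $\delta:=2^{n-1}h_1\cdots h_n$, so that $|P|\le s\delta$ on $B_1\times\cdots\times B_{n-1}\times B_n(s)$. Let $B_i'$ be the projection of $B_i$ to the variable $x_i'$, and let $Y_i(s)$ be the projection of $B_n(s)$ to the variable $y_i$. When $d_i=1$, both are given measure one. Varying only $t_i$ (with $s=2$), or only $y_0$, we find
$$
|B_i|\le4\delta|B_i'|,\qquad|B_n(s)|\le Cs\delta\prod_{i<n}|Y_i(s)|.
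$$
Taking a difference of $P$ in $x_i$ and then in $x_n$, we find
$$
|\xi\cdot\eta|\le4s\delta\quad\text{for }\xi\in B_i'-B_i',\ \eta\in Y_i(s)-Y_i(s).
$$
So $Y_i(s)-Y_i(s)$ lies in $4s\delta$ times the polar of the John ellipsoid of $B_i'-B_i'$. It follows that $|B_i'||Y_i(s)|\le C(s\delta)^{d_i-1}$. Moreover $|Y_i(s)|^{b_n}\le C|Y_i(s)|^{b_i}$, because $b_i\le b_n$. Combining these estimates with \eqref{4.2}, we get
$$
|B_n(s)|^{b_n}\prod_{i<n}|B_i|^{b_i}
\le C(s\delta)^{b_n}\prod_{i<n}\delta^{b_i}(s\delta)^{(d_i-1)b_i}
=C\delta s^{1-\sum_{i<n}b_i}.
$$
By \eqref{4.3} with $i=n$ and \eqref{4.4}, the left side of \eqref{4.1} is at most $C\sum_ss^{-\sum_{i<n}b_i}$, which is finite. This proves \eqref{4.1}.

Finally, if $n=2$ and $d_1=d_2$, or if every $d_i$ equals one, the hypotheses on $p_n$ and $d_n$ can be arranged by relabeling. This gives the last assertion of Theorem \ref{thm1.5}. \qed

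\section{Further consequences}\label{sec5}
The first consequence shows that only the dimensions of the building blocks of a kernel matter.

\begin{theorem}\label{thm5.1}
Assume \eqref{1.2}, and let $(\Omega_i,\sg_i)$ be $\sg$-finite measure spaces. Let $k$ be a kernel on $\prod_i\Omega_i$ obtained by finitely many sums, products and real powers from kernels of the form
\begin{equation}\label{5.1}
k_0(\phi_1(x_1),\ldots,\phi_n(x_n)).
\end{equation}
Here $k_0:X\to(0,\infty)$ is semialgebraic and $\phi_i:\Omega_i\to X_i$ are measurable, and they may differ at each occurrence. Then the best constant in \eqref{1.1} is comparable to the supremum of $\prod_i\|u_i\|_{L^{p_i'}(d\sg_i)}$ over all measurable $u_i\ge0$ with $u_1\otimes\cdots\otimes u_n\le k$. The comparison depends only on the exponents, the $d_i$, the sequence of operations and the complexities.
\end{theorem}

\begin{proof}
Consider the positive kernels $k$ with the following property. For all finite measures $\mu_i$ on $\Omega_i$, every measurable box has a decomposition \eqref{3.1} into boxes on each of which $k$ is comparable to a tensor product of positive measurable functions, with uniform constants.

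The kernels \eqref{5.1} have this property, by Proposition \ref{prp3.3} applied to the image measures. The property passes to real powers and, by refinement, to products. On a box where $k_1\approx\bigotimes_iu_i$ and $k_2\approx\bigotimes_iv_i$, we have
$$
k_1+k_2\approx\Big(\bigotimes_iv_i\Big)\Big(1+\prod_i\frac{u_i(x_i)}{v_i(x_i)}\Big).
$$
The last factor is of the form \eqref{5.1}, so the property also passes to sums. We conclude as in the proof of Theorem \ref{thm1.3}.
\end{proof}

The constants are uniform, so singular kernels are included by monotone limits. For example, $|x-y|^{-\la}$ is the increasing limit of $\big(\sum_l(\varepsilon+|x_l-y_l|)^2\big)^{-\la/2}$ as $\varepsilon\downarrow0$, and these kernels are assembled from blocks with $d_1=d_2=1$. This recovers the full range $1/p_1+1/p_2>1$ of Proposition \ref{prp1.2}.

Next we turn to maximal operators.

\begin{theorem}\label{thm5.2}
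Let $1<p,q<\infty$ and $p'>dq'$. Let $\sg$ be a $\sg$-finite Borel measure on $\R^d$, let $(\Omega,\om)$ be a $\sg$-finite measure space, and let $\cS$ be a countable family of semialgebraic subsets of $\R^d$ of complexity at most $N$. There are $M$ and $C$, depending only on $N,d,p,q$, with the following properties.
\begin{itemize}
\item[{\rm(i)}] For any measurable $K_S:\Omega\to[0,\infty)$, $S\in\cS$, the norm of the operator $f\mapsto\sup_{S\in\cS}K_S\int_S|f|\,d\sg$ from $L^p(d\sg)$ to $L^q(d\om)$ lies between $c$ and $Cc$, where
$$
c:=\sup_\Delta\ \sg(\Delta)^{1/p'}\Big\|\sup_{S\in\cS,\ S\supset\Delta}K_S\Big\|_{L^q(d\om)}
$$
and $\Delta$ runs over the semialgebraic sets of complexity at most $M$.
\item[{\rm(ii)}] For every bounded linear operator $T:L^p(d\sg)\to L^q(d\om)$,
$$
\Big\|\sup_{S\in\cS}|T(1_Sf)|\Big\|_{L^q(d\om)}\le C\|T\|\,\|f\|_{L^p(d\sg)}.
$$
\end{itemize}
\end{theorem}

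\begin{proof}
The lower bound in (i) follows by testing on indicators of subsets of $\Delta$ of finite measure. For the upper bounds we may assume that $\cS$ is finite. Fix $f\in L^p(d\sg)$ and $g\in L^{q'}(d\om)$. Partition $\Omega$ into measurable sets $\Omega_S$, $S\in\cS$, such that the supremum in question is attained at $S$ on $\Omega_S$. Discard those $S$ for which $g1_{\Omega_S}=0$ almost everywhere.

There is a single semialgebraic set $E\subset\R^d\times\R^e$, depending only on $N$ and $d$, such that every set of complexity at most $N$ is a section $E_z$. Indeed, let $z$ list the coefficients of the polynomials and a label for the Boolean combination. Choose $z_S$ with $E_{z_S}=S$. Apply Proposition \ref{prp3.2} with $a_1=1/p$, $a_2=1/q'$ and
$$
d\mu_1=|f|^pd\sg,\qquad\mu_2=\sum_S\|g1_{\Omega_S}\|_{L^{q'}(d\om)}^{q'}\delta_{z_S}.
$$
Keep the boxes $A^\nu\times Z^\nu$ whose hulls lie in $E$. Let $\Delta^\nu\supset A^\nu$ be the first side of the hull, and let $\Omega^\nu:=\bigcup_{z_S\in Z^\nu}\Omega_S$. If $z_S\in Z^\nu$, then $\Delta^\nu\subset S$. Each $z_S$ is an atom of $\mu_2$, so the sets $A^\nu$ with $z_S\in Z^\nu$ partition $S$ up to a $\mu_1$-null set. Moreover,
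\begin{equation}\label{5.2}
\sum_\nu\|f1_{A^\nu}\|_{L^p(d\sg)}\|g1_{\Omega^\nu}\|_{L^{q'}(d\om)}\le C\|f\|_{L^p(d\sg)}\|g\|_{L^{q'}(d\om)}.
\end{equation}
In case (i),
$$
\sum_S\int_S|f|\,d\sg\int_{\Omega_S}K_S|g|\,d\om
\le\sum_\nu\int_{A^\nu}|f|\,d\sg\int_{\Omega^\nu}\Big(\sup_{S\supset\Delta^\nu}K_S\Big)|g|\,d\om.
$$
In case (ii), the continuity of $T$ gives
$$
\sum_S\int_{\Omega_S}T(1_Sf)g\,d\om=\sum_\nu\int_{\Omega^\nu}T(1_{A^\nu}f)g\,d\om.
$$
H\"older's inequality, \eqref{5.2} and duality complete the proof in both cases.
\end{proof}

Part (i), with $K_S=K(S)1_S$, covers fractional maximal operators over tubes, ellipsoids or annuli of all positions and shapes. With $\Omega=\cS$ and $K_S=1_{\{S\}}$, it characterizes the Carleson embedding
$$
\sum_{S\in\cS}\om(\{S\})\Big(\int_S|f|\,d\sg\Big)^q\le C\|f\|_{L^p(d\sg)}^q.
$$
For $d=1$, part (ii) is the theorem of Christ and Kiselev \cite{ChKi} for intervals, in its full range $p<q$.

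Finally, cancellation plays no role in the range \eqref{1.2}, so Theorem \ref{thm1.3} also settles the case of complex kernels.

\begin{theorem}\label{thm5.3}
Assume \eqref{1.2}. Let $k:X\to\mathbb C$ have semialgebraic real and imaginary parts of complexity at most $N$. Suppose that
$$
\Big|\int_Xk\prod_{i=1}^nf_i\,d\sg\Big|\le c_1\prod_{i=1}^n\|f_i\|_{L^{p_i}(d\sg_i)}
$$
whenever the integral converges absolutely. Then \eqref{1.1} holds for $|k|$ with constant $Cc_1$, where $C$ depends only on $N$, the $d_i$ and the $p_i$.
\end{theorem}

\begin{proof}
For $t>0$, the set $\{|k|\le t\}$ is the union of the four sets
$$
E_\zeta:=\{|k|\le t,\ |k|\le\sqrt2\operatorname{Re}(\zeta k)\},\qquad\zeta^4=1.
$$
Their complexity is bounded independently of $t$. Let $0\le f_i\in L^1(d\sg_i)\cap L^{p_i}(d\sg_i)$, and put $d\mu_i=f_i^{p_i}d\sg_i$. For a box $B\subset E_\zeta$, the hypothesis applied to the functions $f_i1_{B_i}$ gives $\int_B|k|\prod_if_i\,d\sg\le\sqrt2\,c_1[B]$. Sum this over the boxes provided by Proposition \ref{prp3.2} and over $\zeta$, and let $t\to\infty$. General $f_i$ follow by monotone convergence.
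\end{proof}

\begin{thebibliography}{99}

\bibitem{BaBa} S.~Barone and S.~Basu, \emph{Refined bounds on the number of connected components of sign conditions on a variety}, Discrete Comput. Geom. \textbf{47} (2012), 577--597.

\bibitem{BaPoRo} S.~Basu, R.~Pollack and M.-F.~Roy, \emph{Algorithms in Real Algebraic Geometry}, 2nd ed., Springer, 2006.

\bibitem{CaChWr} A.~Carbery, M.~Christ and J.~Wright, \emph{Multidimensional van der Corput and sublevel set estimates}, J. Amer. Math. Soc. \textbf{12} (1999), 981--1015.

\bibitem{ChSt} A.~Chernikov and S.~Starchenko, \emph{Regularity lemma for distal structures}, J. Eur. Math. Soc. \textbf{20} (2018), 2437--2466.

\bibitem{ChKi} M.~Christ and A.~Kiselev, \emph{Maximal functions associated to filtrations}, J. Funct. Anal. \textbf{179} (2001), 409--425.

\bibitem{Do} T.~Do, \emph{Representation complexities of semialgebraic graphs}, SIAM J. Discrete Math. \textbf{33} (2019), 1864--1877.

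\bibitem{DrSp} L.~van den Dries and P.~Speissegger, \emph{O-minimal preparation theorems}, in Model Theory and Applications, Quad. Mat. \textbf{11}, 2002, 87--116.

\bibitem{FPSSZ} J.~Fox, J.~Pach, A.~Sheffer, A.~Suk and J.~Zahl, \emph{A semi-algebraic version of Zarankiewicz's problem}, J. Eur. Math. Soc. \textbf{19} (2017), 1785--1810.

\bibitem{Gr1} P.~T.~Gressman, \emph{On multilinear determinant functionals}, Proc. Amer. Math. Soc. \textbf{139} (2011), 2473--2484.

\bibitem{Gr2} P.~T.~Gressman, \emph{Testing conditions for multilinear Radon--Brascamp--Lieb inequalities}, Trans. Amer. Math. Soc. \textbf{377} (2024).

\bibitem{GuKa} L.~Guth and N.~H.~Katz, \emph{On the Erd\H{o}s distinct distances problem in the plane}, Ann. of Math. \textbf{181} (2015), 155--190.

\bibitem{HaHyLi} T.~S.~H\"anninen, T.~P.~Hyt\"onen and K.~Li, \emph{Two-weight $L^p$-$L^q$ bounds for positive dyadic operators: unified approach to $p\le q$ and $p>q$}, Potential Anal. \textbf{45} (2016), 579--608.

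\bibitem{PaPs} M.~Paparizos and G.~Psaromiligkos, \emph{Weighted Carleson embedding on product of trees in general dimension}, arXiv:2611.29082.

\bibitem{PhStSt} D.~H.~Phong, E.~M.~Stein and J.~Sturm, \emph{Multilinear level set operators, oscillatory integral operators, and Newton polyhedra}, Math. Ann. \textbf{319} (2001), 573--596.

\bibitem{Sa} E.~T.~Sawyer, \emph{A characterization of two weight norm inequalities for fractional and Poisson integrals}, Trans. Amer. Math. Soc. \textbf{308} (1988), 533--545.

\bibitem{SaWh} E.~T.~Sawyer and R.~L.~Wheeden, \emph{Weighted inequalities for fractional integrals on Euclidean and homogeneous spaces}, Amer. J. Math. \textbf{114} (1992), 813--874.

\bibitem{SoTa} J.~Solymosi and T.~Tao, \emph{An incidence theorem in higher dimensions}, Discrete Comput. Geom. \textbf{48} (2012), 255--280.

\bibitem{Ta} H.~Tanaka, \emph{The $n$ linear embedding theorem}, Potential Anal. \textbf{44} (2016), 793--809.

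\bibitem{TaYa} H.~Tanaka and K.~Yabuta, \emph{The $n$-linear embedding theorem for dyadic rectangles}, arXiv:1710.08059.

\end{thebibliography}

\end{document}
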